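\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The shapes of generic spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A generic spectrahedron is locally diffeomorphic to a slice-free model: a cone of positive semidefinite matrices times a vector space. We determine which convex bodies with these local models are $C^\infty$-limits of generic spectrahedra. Apart from a parity condition in dimension $3$, the only obstruction is that certain curvature forms must be sums of squares. This obstruction vanishes up to dimension $5$ and occurs in every higher dimension. We also classify generic spectrahedra up to deformation in every dimension. In dimension $4$ the deformation classes correspond bijectively to links in the $3$-sphere. In every fixed dimension $d\ge4$, there are $n^{\Theta(n^2)}$ classes of degree $n$.
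\end{abstract}

\section{Introduction}

Let $\Sym_n$ be the space of real symmetric $(n\times n)$-matrices. A \emph{pencil} of degree $n$ is an affine map
\[
 A(x)\coloneqq A_0+x_1A_1+\dots+x_dA_d,\qquad A_i\in\Sym_n,
\]
and its \emph{spectrahedron} is the convex set $\{x\in\R^d\mid A(x)\succeq0\}$. Throughout, $d\ge3$, spectrahedra are nonempty and compact, and smooth means $C^\infty$.

The classification of spectrahedra has been approached one degree at a time, for $d=3$. The possible numbers of nodes on a generic quartic spectrahedron were found by Degtyarev and Itenberg \cite{DI} and studied further by Ottem, Ranestad, Sturmfels and Vinzant \cite{ORSV}. Hels{\o} and Ranestad \cite{HR} treated rational quartics, and Brysiewicz, Kozhasov and Kummer \cite{BKK} treated generic quintics. Behind this work lies the question of which shapes a spectrahedron can have. In the plane, the answer is the theorem of Helton and Vinnikov \cite{HV}. Its expected extension, the generalized Lax conjecture, holds for strictly hyperbolic polynomials \cite{KN}, whose cones have smooth boundary, but a counterexample to the general statement has appeared in \cite{OAI}.

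This paper answers the question for generic spectrahedra of every dimension, singularities included, in the smooth category and with the degree left free. We first describe the local shape of a generic spectrahedron.

A smooth function $F\colon U\to\Sym_n$ is \emph{transversal} if, at every point $x$ with $F(x)\succeq0$, the map
\[
 w\longmapsto dF_x(w)|_{\ker F(x)}
\]
is onto the space of quadratic forms on $\ker F(x)$. A spectrahedron is \emph{transversal} if it is given by a transversal pencil. By Sard's theorem, almost all pencils are transversal. In contrast to \cite{BKK}, we impose no condition away from the spectrahedron.

\begin{definition}
A nonempty compact set $X\subset\R^d$ has \emph{semidefinite corners} if every $p\in\partial X$ has a neighborhood $U$ and a submersion $F\colon U\to\Sym_k$ with $F(p)=0$ and $X\cap U=\{F\succeq0\}$. We call $F$ a \emph{chart at $p$} and $k$ the \emph{corank} of $p$. The points of corank at least $2$ form the \emph{singular locus}. For $d=3$, they are called \emph{nodes}.
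\end{definition}

\noindent
The corank is determined by the tangent cone $\{w\mid dF_p(w)\succeq0\}$, and $\binom{k+1}2\le d$. Transversal spectrahedra have semidefinite corners, with Schur complements of the pencil as charts.

\begin{definition}
Let $F$ be a chart at $p$. The \emph{curvature form} of $X$ at $p$ is the function
\[
 \II_p(w,v)\coloneqq-v^T\,d^2F_p(w,w)\,v
 \quad\text{on}\quad
 K_p\coloneqq\{(w,v)\in\R^d\times\R^k\mid dF_p(w)\,v=0\}.
\]
It is a \emph{sum of squares} if it agrees on $K_p$ with a sum of squares of bilinear forms in $(w,v)$.
\end{definition}

\noindent
For $k=1$, this is the second fundamental form. By Lemma~\ref{lem:charts}, it depends on the chart only through a linear change of $v$.

We say that $X$ is a \emph{$C^r$-limit of transversal spectrahedra} if there are diffeomorphisms $\Phi_j$ of $\R^d$ that tend to the identity in $C^r$, such that every $\Phi_j(X)$ is a transversal spectrahedron. Such an approximation reproduces all singularities of $X$. In this paper, we show:

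\begin{theorem}\label{thm:main}
Let $X\subset\R^d$ be a convex body with semidefinite corners. If $d=3$, assume that the number of nodes is even. The following are equivalent:
\begin{enumerate}
\item $X$ is a $C^\infty$-limit of transversal spectrahedra;
\item $X$ is a $C^2$-limit of transversal spectrahedra;
\item $\II_p$ is a sum of squares for every $p\in\partial X$.
\end{enumerate}
\end{theorem}

\noindent
The parity assumption is necessary; compare \cite{BKK}. Indeed, the kernels of a transversal pencil form a real line bundle on the complement of the nodes in the boundary $2$-sphere, and this bundle is nontrivial around each node.

\begin{corollary}\label{cor:six}
Condition 3 of Theorem~\ref{thm:main} holds at all points of corank at most $2$. In particular, every convex body with semidefinite corners in $\R^4$ or $\R^5$ is a $C^\infty$-limit of transversal spectrahedra. For every $d\ge6$, some convex body with semidefinite corners in $\R^d$ is not a $C^2$-limit of transversal spectrahedra.
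\end{corollary}

If the diffeomorphism is allowed to be large, then neither curvature nor convexity matters. A vector field $\nu$ is \emph{outward} for $X$ if $dF_p(\nu)\prec0$ for every $p\in\partial X$ and every chart $F$ at $p$. We call $X$ \emph{star-shaped} if the Euler field $\sum x_i\partial_i$ is outward, and a \emph{ball} if it is diffeomorphic to a star-shaped set. Here a diffeomorphism of compact sets is the restriction of an orientation-preserving diffeomorphism between neighborhoods. Every convex body with semidefinite corners is a ball.

Two transversal pencils are \emph{deformation equivalent} if they are related by a sequence of the following moves: a continuous path of transversal pencils with nonempty compact spectrahedra, and the passage between $A$ and $A\oplus1$. The second move changes the degree but not the spectrahedron.

\begin{theorem}\label{thm:classification}
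Let $d\ge3$.
\begin{enumerate}
\item Every ball with semidefinite corners in $\R^d$, with an even number of nodes if $d=3$, is diffeomorphic to a transversal spectrahedron.
\item Two transversal pencils are deformation equivalent if and only if their spectrahedra are diffeomorphic.
\end{enumerate}
\end{theorem}

\noindent
These are the analogs of the two parts of Steinitz's theorem on $3$-polytopes: all conceivable types occur, and the realizations of a type can be deformed into each other. For simple polytopes of higher dimension, both parts fail \cite{Zie}. For spectrahedra, both hold in all dimensions. Up to dimension $5$, the classification takes a familiar form.

\begin{corollary}\label{cor:links}
For $d=3$, the number of nodes is a complete deformation invariant of transversal spectrahedra, and it takes every even value. For $d=4$ and $d=5$, the singular locus gives a bijection from the deformation classes to the isotopy classes of closed submanifolds of codimension $2$ in $S^{d-1}$.
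\end{corollary}

\noindent
The submanifolds may be empty, disconnected or nonorientable. Thus classifying generic $4$-dimensional spectrahedra is the same problem as classifying links. For a given degree, we find the order of growth of the answer.

\begin{theorem}\label{thm:count}
Fix $d\ge4$, and let $N_d(n)$ be the number of deformation classes that contain a pencil of degree $n$. There are constants $c,C>0$ such that
\[
 n^{cn^2}\le N_d(n)\le n^{Cn^2}
\]
for all large $n$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:classification} give no bound on the degree. They do not decide whether a given body is itself a spectrahedron, and they do not cover the degenerate singularities that occur in \cite{HR}.
\end{remark}

\begin{remark}
Several ingredients have a history. Sums of squares obstruct definite determinantal representations \cite{NPT}, and sums-of-squares concavity is a sufficient condition for lifted semidefinite representations \cite{HN,Nie}. Adding extreme eigenvalues by means of tensor sums is a device of Nie and Sturmfels \cite{NS}. Uniform approximation by extreme eigenvalues of pencils is studied in \cite{OC}. Spaces with semidefinite corners appear in topology as orbit spaces of multiaxial actions \cite{Dav}. The upper bound in Theorem~\ref{thm:count} follows the method of Goodman and Pollack for polytopes \cite{GP}, and Lemma~\ref{lem:chain} adapts the perturbation gadgets of \cite{KKR}.
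\end{remark}

Theorem~\ref{thm:main} is proven in Section~\ref{sec:proof}, after preliminary results on gluing charts and on concave matrix functions. Section~\ref{sec:deformations} treats Theorem~\ref{thm:classification}. Section~\ref{sec:examples} contains the constructions that complete the proofs of the two corollaries and of Theorem~\ref{thm:count}.

\section{Semidefinite corners and their defining functions}

The matrices $\xi F(x)+F(x)\xi^T$, where $\xi$ runs through all $(n\times n)$-matrices, are exactly the quadratic forms that vanish on $\ker F(x)$. Hence $F$ is transversal if and only if the linear map
\begin{equation}\label{eq:onto}
 (w,\xi)\longmapsto dF_x(w)-\xi F(x)-F(x)\xi^T\in\Sym_n
\end{equation}
is onto wherever $F(x)\succeq0$. In particular, transversality on a compact set is preserved by perturbations that are small in $C^1$.

\begin{lemma}\label{lem:stable}
Let $F_t$, $0\le t\le1$, be a smooth family of transversal functions on a manifold $U$. Assume that the boundaries of the sets $X_t\coloneqq\{F_t\succeq0\}$ lie in a compact subset of $U$. Then a compactly supported isotopy carries $X_0$ to $X_t$. If $F_t=F_0+tE$ and $E$ tends to $0$ in $C^\infty$, then the isotopy can be chosen to tend to the identity in $C^\infty$.
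\end{lemma}

\begin{proof}
Near the boundaries, let $(w_t,\xi_t)$ be the preimage of least norm of $-\partial_tF_t$ under the map \eqref{eq:onto} for $F_t$. Multiply $w_t$ by a cutoff function that equals $1$ near the boundaries, and integrate. Along a trajectory in this region, $\frac{d}{dt}F_t=\xi_tF_t+F_t\xi_t^T$, so the signature of $F_t$ is constant. This gives the isotopy. In the last statement, one cutoff function serves for all small $E$, and $w_t$ tends to $0$ with $E$.
\end{proof}

\begin{lemma}\label{lem:charts}
Let $F$ and $F'$ be charts at $p\in\partial X$. There is a smooth invertible matrix function $g$ such that $F'=gFg^T$ on a neighborhood of $p$ in $X$.
\end{lemma}

\begin{proof}
Consider $Q\coloneqq\{(Z,y)\in\Sym_k\times\R^e\mid Z\succeq0\}$. Through $Z=YY^T$, this is the orbit space of $O(k)$ acting on pairs $(Y,y)$ by right multiplication on the square matrix $Y$. The strata by orbit type are given by the rank of $Z$.

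By Schwarz's lifting theorem \cite[Theorem~0.2]{Sch80}, every smooth vector field on an orbit space of a compact group that is tangent to the strata lifts to an invariant smooth vector field. The invariant smooth vector fields are generated over the invariant smooth functions by the polynomial ones \cite{Poe}. In our case the generators are $Y\mapsto\xi Y$, for constant $\xi$, and the fields $\partial/\partial y_i$. The invariant smooth functions are the smooth functions of $(Z,y)$ \cite{Sch75}. So the $Z$-component of a smooth vector field tangent to the strata agrees on $Q$ with $\xi Z+Z\xi^T$, for a smooth matrix function $\xi$. This also holds with parameters, which can be included among the $y_i$.

Complete $F$ and $F'$ to coordinate systems centered at $p$. The change of coordinates is a germ $\Phi$ that preserves $Q$ and its strata, and we must show that $Z\circ\Phi=gZg^T$ on $Q$. The same properties hold for the smooth family
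\[
 \Phi_\tau(x)\coloneqq\tau^{-2}\Phi(\tau^2x),\qquad \Phi_0\coloneqq d\Phi_0 .
\]
The linear map $\Phi_0$ induces an automorphism of the semidefinite cone, and such an automorphism is a congruence. Hence $Z\circ\Phi_0=g_0Zg_0^T$. Apply the previous paragraph to the vector field that generates $\Phi_\tau$. On $Q$, we get
\[
 \partial_\tau(Z\circ\Phi_\tau)=\xi_\tau\,(Z\circ\Phi_\tau)+(Z\circ\Phi_\tau)\,\xi_\tau^T
\]
for a smooth family $\xi_\tau(x)$. Solve $\partial_\tau g_\tau=\xi_\tau g_\tau$ with initial value $g_0$, and take $g\coloneqq g_1$.
\end{proof}

\noindent
The interior of $X$ is dense in $X$, so the identity $F'=gFg^T$ may be differentiated at $p$. The terms of $d^2F'_p(w,w)$ that involve $dg$ vanish on $K_p$. Hence the two curvature forms correspond under $v=g(p)^Tv'$.

\begin{lemma}\label{lem:ideal}
Let $Z\colon\R^d\to\Sym_k$ be linear and onto. A form of bidegree $(1,1)$ or $(2,2)$ in $(w,v)$ that vanishes on the real solutions of $Z(w)v=0$ lies in the ideal generated by the $k$ entries of $Z(w)v$.
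\end{lemma}

\begin{proof}
The complex solution set has two components: $\{v=0\}$ and the closure of a vector bundle over $\{v\ne0\}$. Both have codimension $k$ and Zariski dense real points. The Jacobian of the equations has rank $k$ where $v\ne0$ or $\det Z(w)\ne0$. So the equations define a generically reduced complete intersection, which is therefore reduced.
\end{proof}

We now pass from charts to global equations. A smooth matrix function $M$ \emph{defines $X$ at} $x\in\partial X$ if, near $x$, it is transversal and $\{M\succeq0\}=X$. A \emph{defining function} for $X$ is a smooth matrix function on a neighborhood of $X$ that is positive definite in the interior and defines $X$ at every boundary point.

\begin{proposition}\label{prop:glue}
Let $X\subset\R^d$ have semidefinite corners, and let $\partial X$ be homeomorphic to $S^{d-1}$. If $d=3$, assume that the number of nodes is even.
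\begin{enumerate}
\item For each $p\in\partial X$, let $M_p$ be a smooth matrix function on $\R^d$ that is positive definite in the interior of $X$ and defines $X$ at $p$. Then there are points $p_1,\dots,p_m$, not necessarily distinct, and a smooth function $\Pi\succeq0$ on $\R^d$, such that
\[
 M_{p_1}\oplus\dots\oplus M_{p_m}+\delta\Pi
\]
is a defining function for $X$ for every $\delta>0$.
\item If $F$ and $F'$ are defining functions for $X$, then $F\oplus I$ and $I\oplus F'$ are joined by a smooth path of defining functions for $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M$ and $M'$ both define $X$ at $x$. Call a linear isomorphism $\ker M(x)\to\ker M'(x)$ a \emph{matching} if it identifies the restrictions of $dM_x(w)$ and $dM'_x(w)$ for all $w$. By Lemma~\ref{lem:charts}, applied to Schur complements, there is a smooth matrix function that induces matchings at all boundary points near $x$. By transversality, a matching is unique up to sign. The sign that relates two continuous local choices is locally constant, since a limit of unit kernel vectors is a unit kernel vector. Hence the matchings form a double cover of the set where both functions define $X$. By a partition of unity, a section over a compact set is induced by a smooth matrix function on $\R^d$.

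For the first claim, cover $\partial X$ by the open stars $V_\alpha$ of a fine triangulation. Choose $M_\alpha\coloneqq M_{p_\alpha}$ that defines $X$ at all points of $V_\alpha$. On each contractible set $V_\alpha\cap V_\beta$, choose matchings $g_{\alpha\beta}\colon\ker M_\beta\to\ker M_\alpha$, with $g_{\alpha\alpha}=1$ and $g_{\beta\alpha}=g_{\alpha\beta}^{-1}$. The signs $g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}$ form a \v Cech cocycle. If $d\ge4$, then $H^2(S^{d-1},\Z/2)=0$, so after changing signs we have
\begin{equation}\label{eq:cocycle}
 g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}.
\end{equation}

If $d=3$, take the nodes to be vertices of the triangulation. Away from the nodes, the vectors $v\in\ker M_\alpha(x)$ for which the covector $v^TdM_{\alpha,x}(\cdot)v$ has length $1$ form a double cover $D_\alpha$. It is nontrivial around a node. Since the number of nodes is even, their complement in $\partial X$ has a double cover $D$ that is nontrivial around each of them. Choose isomorphisms of the $D_\alpha$ with the restrictions of $D$. Their composites are matchings that satisfy \eqref{eq:cocycle}.

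Take smooth functions $\rho_\alpha$ with $\supp\rho_\alpha\cap\partial X\subset V_\alpha$ and $\sum\rho_\alpha^2=1$ on $\partial X$. Represent $g_{\alpha\beta}$ on $\supp\rho_\alpha\cap\supp\rho_\beta\cap\partial X$ by a smooth matrix function. Let $\Pi$ be the quadratic form
\[
 \sum_{\alpha,\beta}|\rho_\beta v_\alpha-\rho_\alpha g_{\alpha\beta}v_\beta|^2,
\]
and put $G\coloneqq\bigoplus M_\alpha+\delta\Pi$. Then $G\succ0$ in the interior of $X$.

Let $x\in\partial X$, and choose $\beta$ with $\rho_\beta(x)\neq0$. By \eqref{eq:cocycle}, the kernel of $G(x)$ consists of the vectors $(\rho_\alpha g_{\alpha\beta}v)_\alpha$ with $v\in\ker M_\beta(x)$. The derivative of $\Pi$ vanishes as a form on this kernel, because $\Pi\succeq0$ everywhere. So the derivative of $G$ on the kernel is $v^TdM_{\beta,x}(\cdot)v$, and $G$ is transversal at $x$. In a suitable neighborhood of $x$, the set $\{G\succ0\}$ is therefore connected. It contains the interior of $X$ and misses $\partial X$, so it equals the interior of $X$ there. Thus $G$ defines $X$ at $x$.

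For the second claim, $\partial X$ is simply connected, so a smooth matrix function $g$ induces matchings $\ker F\to\ker F'$ on all of $\partial X$. By the argument just given,
\[
 v^TFv+v'^TF'v'+|\cos t\cdot v'-\sin t\cdot gv|^2,\qquad 0\le t\le\pi/2,
\]
is a path of defining functions. Its ends are $F\oplus(F'+I)$ and $(F+g^Tg)\oplus F'$. The blocks $F'+I$ and $F+g^Tg$ are positive definite on $X$, and we move them linearly to $I$.
\end{proof}

The next step is to replace nonlinear defining functions by pencils.

\begin{definition}
Let $\Omega\subset\R^d$ be an open ball. A function $F\colon\Omega\to\Sym_n$ is \emph{decomposable} if
\[
 F=A+h_1P_1+\dots+h_rP_r,
\]
where $A$ is a pencil, the $h_i$ are smooth concave functions, and the $P_i\succeq0$ are constant. It is \emph{exact} if, moreover, each $h_i$ is the least eigenvalue $\lambda_{B_i}$ of a pencil $B_i$, and this eigenvalue is simple at every point of $\R^d$.
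\end{definition}

\noindent
If $F$ is decomposable, then $\{F\succeq0\}$ is convex. Choose a basis of $\Sym_n$ that consists of semidefinite matrices and in which $I$ has positive coordinates. Expanding in this basis, we find $c_n>0$ such that
\begin{equation}\label{eq:open}
 hI+E\text{ is decomposable whenever }\|d^2E\|\le c_n\,\lmin(-d^2h)\text{ at every point.}
\end{equation}

\begin{lemma}\label{lem:exact}
\leavevmode
\begin{enumerate}
\item Every decomposable function is a limit of exact functions, in $C^\infty$ on compact subsets of $\Omega$.
\item Let $F=A+\sum\lambda_{B_i}P_i$ be exact, with all $P_i\succ0$. Let $B^{(i)}$ denote $B_i$ acting on the $i$-th factor of the tensor product of the spaces on which $B_1,\dots,B_r$ act. Then the pencil
\begin{equation}\label{eq:tensor}
 \widehat F\coloneqq A\otimes I+\sum_iP_i\otimes B^{(i)}
\end{equation}
satisfies $\{\widehat F\succeq0\}=\{F\succeq0\}$, and it is transversal if $F$ is.
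\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of functions $\lambda_B$ that are simple eigenvalues everywhere. They are smooth and concave. The set $\mathcal H$ is closed under translations and positive multiples. It is also closed under sums, by means of $B\otimes I+I\otimes B'$.

Let $\ell_1,\dots,\ell_m$ be affine functions and $J$ the matrix with all entries $1$. By the Perron--Frobenius theorem, the least eigenvalue of $\operatorname{diag}(\ell_1,\dots,\ell_m)-\varepsilon J$ is simple everywhere. It differs from $\min\ell_i$ by at most $m\varepsilon$. Hence any concave function $h$ is a locally uniform limit of functions $h_j\in\mathcal H$. If $\varphi\ge0$ is a mollifier, then $h_j*\varphi$ tends to $h*\varphi$ in $C^\infty$. Each $h_j*\varphi$ is a $C^\infty$-limit of Riemann sums, which lie in $\mathcal H$. For smooth $h$, shrinking the support of $\varphi$ proves the first claim.

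For the second claim, fix $x$ and diagonalize all $B_i(x)$. Then $\widehat F(x)$ splits into blocks $A(x)+\sum\mu_iP_i$, where $\mu_i$ runs through the eigenvalues of $B_i(x)$. One block is $F(x)$, and all the others are $\succ F(x)$. The subspace that carries the first block varies smoothly with $x$. So $\widehat F$ is locally congruent, by a smooth matrix function, to $F\oplus F^+$, where $F^+\succ0$ on $\{F\succeq0\}$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $X\subset\Omega$ have a decomposable defining function on $\Omega$. Then $X$ is a $C^\infty$-limit of transversal spectrahedra.
\end{proposition}

\begin{proof}
Call the function $F$. By convexity, $\{F\succeq0\}=X$. Choose a closed ball $\Omega'\subset\Omega$ that contains $X$ in its interior. Approximate $F$ on $\Omega'$ by exact functions $F_j$. We may assume that their matrices $P_i$ are positive definite. For large $j$, the convex set $\{F_j\succeq0\}\subset\R^d$ meets $\Omega'$ and misses $\partial\Omega'$, so it lies in $\Omega'$. Now apply Lemmas~\ref{lem:stable} and~\ref{lem:exact}.
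\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Clearly, 1 implies 2.

\subsubsection*{Necessity of the curvature condition}

At a boundary point $p$ of a transversal spectrahedron, write the pencil as
\[
 \begin{bmatrix}Z&B\\B^T&D\end{bmatrix},\qquad Z(p)=0,\quad B(p)=0,\quad D(p)\succ0.
\]
The chart $Z-BD^{-1}B^T$ gives $\II_p(w,v)=2|D(p)^{-1/2}dB(w)^Tv|^2$, which is a sum of squares.

Now let $\Phi_j\to\operatorname{id}$ in $C^2$, where each $\Phi_j(X)$ is a transversal spectrahedron. If $F$ is a chart of $X$ at $p$, then $F\circ\Phi_j^{-1}$ is a chart of $\Phi_j(X)$ at $\Phi_j(p)$. Its curvature form pulls back under $d\Phi_j$ to a sum of squares on $K_p$, and these forms tend to $\II_p$. The sums of squares of elements of a finite-dimensional space of real functions form a closed cone. Hence 2 implies 3.

\subsubsection*{Making the curvature strict}

Assume 3, and place the origin in the interior of $X$. Let $\gamma$ be the gauge function of $X$. Put $u\coloneqq1-\varepsilon|x|^2$ and $\Psi(x)\coloneqq x/u$. Then
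\[
 X_\varepsilon\coloneqq\Psi^{-1}(X)=\{x\mid\gamma(x)+\varepsilon|x|^2\le1\}
\]
is strictly convex. Since $\Psi$ tends to the identity in $C^\infty$ near $X$, it suffices to prove 1 for $X_\varepsilon$.

If $F$ is a chart of $X$ at $q=\Psi(p)$, then $u\cdot(F\circ\Psi)$ is a chart of $X_\varepsilon$ at $p$. Differentiating twice shows that its curvature form is
\[
 u(p)\,\II_q\big(d\Psi_p(w),v\big)+2\varepsilon|w|^2\,v^TdF_q(-q)\,v .
\]
The matrix $dF_q(-q)$ is positive definite, because $-q$ points from $q$ to an interior point. We may therefore assume that $X$ is strictly convex, and that for each $p$ there is $\eta>0$ such that $\II_p-2\eta|w|^2|v|^2$ is a sum of squares on $K_p$.

\subsubsection*{A decomposable function for each boundary point}

Fix a ball $\Omega\supset X$ and a point $p\in\partial X$. We construct a function $M_p$ as in Proposition~\ref{prop:glue} such that
\begin{equation}\label{eq:strict}
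 M_p+\eta'|x|^2I\ \text{ is decomposable on $\Omega$ for some $\eta'>0$.}
\end{equation}
Property \eqref{eq:strict} is invariant under translations, so we take $p=0$. Let $F$ be a chart and $Z\coloneqq dF_0$. By Lemma~\ref{lem:ideal}, there are matrices $B$ and $\xi$ of linear forms with
\[
 -v^Td^2F_0(w,w)v=2|B(w)^Tv|^2+2\eta|w|^2|v|^2+4v^T\xi(w)Z(w)v
\]
for all $w$ and $v$. After replacing $F$ by $(I+\xi)F(I+\xi)^T$, we have
\begin{equation}\label{eq:jet}
 F=Z-BB^T-\eta|x|^2I+O(|x|^3).
\end{equation}
Strict convexity gives $Z(x)\succ0$ for $x\in X\setminus\{0\}$. Consider the pencil
\[
 L\coloneqq\begin{bmatrix}Z&B\\B^T&\ell I\end{bmatrix},\qquad \ell\coloneqq1+C\tr Z,\quad C>0 .
\]
On $X$ we have $\ell\ge1$, so the Schur complement $Z-BB^T/\ell$ is at least $Z-BB^T$. By \eqref{eq:jet}, it is positive definite on $X\cap\{0<|x|\le r_0\}$ for some $r_0$ that does not depend on $C$. On $X\cap\{|x|\ge r_0\}$, the matrix $Z$ is uniformly positive definite, and $BB^T/\ell$ tends to $0$ as $C$ grows. Fix $C$ so large that $L\succ0$ on $X\setminus\{0\}$.

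Near the origin, put
\[
 R\coloneqq\Big(F-Z+\eta|x|^2I+\frac{BB^T}{\ell-\eta|x|^2}\Big)\oplus0,
 \qquad M^0\coloneqq L-\eta|x|^2I+R .
\]
Then $R=O(|x|^3)$ by \eqref{eq:jet}, and the Schur complement of $M^0$ is exactly $F$.

Choose a smooth function $H$ on $\R^d$ of linear growth, with positive definite Hessian, such that $H(y)=|y|^2$ for $|y|\le1$ and $0<H(y)<|y|^2$ for $|y|>1$. Choose a cutoff function $0\le\chi\le1$ that equals $1$ for $|y|\le2$ and $0$ for $|y|\ge3$. For small $\rho>0$, define
\[
 h(x)\coloneqq-\eta\rho^2H(x/\rho),\qquad M_p\coloneqq L+hI+\chi(x/\rho)R .
\]
Near the origin, $M_p=M^0$, so $M_p$ defines $X$ at $p$.

We check that $M_p\succ0$ in the interior of $X$. Where $M^0$ is defined,
\[
 M_p-M^0=(h+\eta|x|^2)I-(1-\chi(x/\rho))R .
\]
The first term is semidefinite. The second vanishes for $|x|\le2\rho$. For $|x|\ge2\rho$, we have $h+\eta|x|^2\ge c|x|^2$, with $c>0$ independent of $\rho$. So $M_p\succeq M^0$ on a ball $|x|\le r_1$ that does not depend on $\rho$, and $M^0\succ0$ at the interior points of $X$ in this ball. On $X\cap\{|x|\ge r_1\}$, we have $M_p=L+hI\succ0$ for small $\rho$, since $h$ tends uniformly to $0$ on $X$.

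Finally, the Hessian of $\chi(x/\rho)R$ is $O(\rho)$ and is supported in $|x|\le3\rho$. On that set, $-d^2h$ has a positive lower bound independent of $\rho$. By \eqref{eq:open}, the function $\frac12hI+\chi(x/\rho)R$ is decomposable for small $\rho$. The function $\frac12h+\eta'|x|^2$ is concave on $\Omega$ for small $\eta'$. This proves \eqref{eq:strict}.

\subsubsection*{Gluing}

Proposition~\ref{prop:glue} gives defining functions $\bigoplus M_{p_\alpha}+\delta\Pi$ for $X$. Write them as
\[
 \Big(\bigoplus M_{p_\alpha}+\eta'|x|^2I\Big)+\big(-\eta'|x|^2I+\delta\Pi\big).
\]
For small $\eta'$, the first summand is decomposable by \eqref{eq:strict}. For $\delta$ much smaller than $\eta'$, so is the second, by \eqref{eq:open}. Proposition~\ref{prop:realize} now gives 1. \qed

\subsection{Deformations of transversal spectrahedra}\label{sec:deformations}

Translations are deformations. So are congruences: after passing to $A\oplus1$, the congruence can be given by a matrix of positive determinant. Hence every transversal pencil is deformation equivalent to one of the form $I+L(x)$ with $L$ linear. We first show that deformations may pass through nonlinear functions.

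\begin{lemma}\label{lem:path}
Let $A$ and $A'$ be transversal pencils. Suppose that they are joined by a path, continuous in $C^1$, of transversal decomposable functions $F_t$ on $\Omega$, such that all the sets $\{F_t\succeq0\}$ lie in one compact subset of $\Omega$. Then $A$ and $A'$ are deformation equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exact} and the openness of transversality, we may replace the path by a polygonal path whose vertices are exact. Use one list $B_1,\dots,B_r$ for all vertices, allowing $P_i=0$. Then replace every $P_i$ by $P_i+\varepsilon I$, with $\varepsilon$ small. Formula \eqref{eq:tensor} turns the result into a path of transversal pencils. It runs from $A\otimes I+\varepsilon I\otimes B$ to $A'\otimes I+\varepsilon I\otimes B$, where $B\coloneqq\sum B^{(i)}$ has a simple least eigenvalue everywhere.

For small $\varepsilon$ and $0\le t\le1$, the pencils $A(x)\otimes I+\varepsilon I\otimes B(tx)$ are transversal by Lemma~\ref{lem:exact}. At $t=0$, we get a pencil congruent to $\bigoplus_j(A+\varepsilon b_jI)$, where $b_1<b_2\le b_3\le\cdots$ are the eigenvalues of $B(0)$. The blocks with $j\ge2$ are positive definite on the spectrahedron, so we may move them linearly to $I$. Then we let $\varepsilon$ tend to $0$ and arrive at $A\oplus I$. The same applies to $A'$.
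\end{proof}

A \emph{field} on a closed manifold $\Sigma$ is a smooth map $M\colon\Sigma\to\Sym_n$ such that $M(\theta)-sI$ is transversal on $\Sigma\times\R$. Homotopies of fields are understood to stay within this class. A pencil $I+L$ with compact spectrahedron is transversal if and only if $L|_{S^{d-1}}$ is a field.

Let $\varphi_\theta$ be a smooth family of functions with positive derivative on an interval that contains the spectrum of $M(\theta)$. On the least eigenspace, the derivative of $\varphi_\theta(M(\theta))$ is a positive multiple of that of $M$, plus a scalar. So $\varphi_\theta(M)$ is again a field. It is homotopic to $M$, by linear interpolation between $\varphi_\theta$ and the identity.

\begin{lemma}\label{lem:linearize}
Let $F_t(\theta,s)$, $0\le t\le1$, be a smooth family of transversal functions, defined near the graphs of continuous functions $\rho_t\colon\Sigma\to\R$. Assume that $\{F_t\succeq0\}=\{s\le\rho_t(\theta)\}$ there, and that $\partial_sF_t$ is negative definite on $\ker F_t$ along the graph. Then there is a homotopy of fields $M_t$ such that $\{s\le\rho_t\}$ is carried to $\{s\le\lmin(M_t)\}$ by a compactly supported isotopy of $\Sigma\times\R$. If $F_t=I+e^sL(\theta)$ for some $t$, then $M_t$ is homotopic to $L$.
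\end{lemma}

\begin{proof}
For large $C$, the function $G\coloneqq e^{-Cs}F_t$ satisfies $\partial_sG\prec0$ near the graphs. Hence $\lmin(G)$ decreases in $s$ at a rate bounded away from $0$, and $\rho$ is Lipschitz in $(t,\theta)$. Choose a smooth function $\sigma(t,\theta)$ with $|\sigma-\rho|\le\varepsilon$, whose Lipschitz constant is bounded independently of $\varepsilon$. Put
\[
 G'\coloneqq G(\theta,\sigma)+(s-\sigma)\,\partial_sG(\theta,\sigma).
\]
On the shell $|s-\rho|\le\varepsilon$, the difference $G-G'$ is $O(\varepsilon^2)$, and its first derivatives are $O(\varepsilon)$. On the two sides of the shell, $\lmin(G)$ is at least $c\varepsilon$ and at most $-c\varepsilon$, respectively, with $c>0$ fixed. So for small $\varepsilon$, all convex combinations of $G$ and $G'$ are transversal in the shell, and their boundaries stay inside it. Lemma~\ref{lem:stable} gives the isotopy.

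With $S\coloneqq(-\partial_sG(\theta,\sigma))^{-1/2}$, we have $SG'S=M_t-sI$, where
\[
 M_t\coloneqq\sigma I+SG(\theta,\sigma)S.
\]
If $F_t=I+e^sL$, then $M_t=\sigma I+N\big((C-1)N+I\big)^{-1}$ with $N\coloneqq I+e^\sigma L$. The eigenvalues of $N$ are at least $-O(\varepsilon)$, so $M_t$ has the form $\varphi_\theta(L)$ considered above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}, part 1]
We may assume that $X$ is star-shaped, so that $X=\{0\}\cup\{e^s\theta\mid s\le\rho(\theta)\}$ for a continuous function $\rho$ on $S^{d-1}$. For a chart $F$ at $p$ and a cutoff function $\chi$ that equals $1$ near $p$, put $M_p\coloneqq\chi F+(1-\chi)I$. Proposition~\ref{prop:glue} gives a defining function for $X$. By Lemma~\ref{lem:linearize}, we may then assume that $\rho=\lmin(M)$ for a field $M$.

Choose a smooth function $\widetilde M$ on $\R^d$ that equals $|x|\,M(x/|x|)$ for $|x|\ge\frac12$, and set
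\begin{equation}\label{eq:model}
 G\coloneqq(1-|x|^2)I+\delta\widetilde M .
\end{equation}
For small $\delta$, this function is decomposable by \eqref{eq:open}, and positive definite for $|x|\le\frac12$. For $r=|x|\ge\frac12$, it is a positive multiple of $M(\theta)-s(r)I$, where $s(r)\coloneqq(r-1/r)/\delta$. Hence $G$ is transversal, and a change of the radial coordinate carries $\{G\succeq0\}$ to $X$. Proposition~\ref{prop:realize} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}, part 2]
Deformation equivalent pencils have diffeomorphic spectrahedra, by Lemma~\ref{lem:stable}. Conversely, let $\Phi$ be a diffeomorphism from the spectrahedron $X_0$ of $A_0=I+L_0$ to the spectrahedron $X_1$ of $A_1=I+L_1$. After adding identity blocks, both pencils have the same degree $n>d$, and Proposition~\ref{prop:glue} gives a path $F_t$ of defining functions for $X_0$ from $A_0$ to $A_1\circ\Phi$. Our first aim is to show that the fields $L_0$ and $L_1$ on $S^{d-1}$ are homotopic.

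Let $\nu_0$ be the Euler field, $\nu_1$ its pullback under $\Phi$, and $\nu_t\coloneqq(1-t)\nu_0+t\nu_1$. All $\nu_t$ are outward for $X_0$. Therefore $dA_0(\nu_t)\preceq CA_0-cI$ near $\partial X_0$, for some constants $C,c>0$. In the interior, it follows that
\[
 \nu_t(\log\det A_0)\le Cn-c\tr A_0^{-1},
\]
which tends to $-\infty$ at the boundary. So for small $\varepsilon$, the set $\Sigma\coloneqq X_0\cap\{\det A_0=\varepsilon\}$ is a smooth hypersurface, transversal to every $\nu_t$. The trajectories of $\nu_t$ that start on $\Sigma$ sweep out the region between $\Sigma$ and $\partial X_0$, and then leave $X_0$. This gives coordinates $(\theta,s)$, depending on $t$, in which Lemma~\ref{lem:linearize} applies to $F_t$. At the two ends,
\[
 F_0=I+e^sL_0(\theta),\qquad F_1=I+e^sL_1(\Phi(\theta)).
\]
Thus $L_0$ and $L_1\circ\Phi$ are homotopic fields on $\Sigma$. Radial projection identifies both $\Sigma$ and $\Phi(\Sigma)$ with $S^{d-1}$. Hence $L_0$ is homotopic on $S^{d-1}$ to $L_1\circ\phi$, for an orientation-preserving diffeomorphism $\phi$.

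Choose a small closed round disc $D\subset S^{d-1}$ on which the least eigenvalue of $L_1$ is simple. By the disc theorem \cite[Chapter~8]{Hir}, we may isotope $\phi$ until it is the identity near the complementary closed disc. Then $L_1\circ\phi$ and $L_1$ agree outside $D$ and near $\partial D$. On $D$, both take values in the open set of matrices with a simple least eigenvalue. This set is homotopy equivalent to $\R\PP^{n-1}$, and $\pi_{d-1}(\R\PP^{n-1})=0$ because $n>d\ge3$. So the two fields are homotopic, and we obtain a homotopy $M_t$ from $L_0$ to $L_1$.

Extend $M_t$ to a smooth family $\widetilde M_t$ as in \eqref{eq:model}, with $\widetilde M_0=L_0$ and $\widetilde M_1=L_1$. For small $\delta$, the functions $(1-|x|^2)I+\delta\widetilde M_t$ are transversal and decomposable. For $j=0,1$, join $A_j$ to the corresponding end of this path within the family
\[
 (1-a|x|^2)I+bL_j,
\]
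by first raising $a$ from $0$ to $1$ and then lowering $b$ from $1$ to $\delta$. These functions are decomposable. They are transversal, since they equal $r\big((1/r-ar)I+bL_j(\theta)\big)$ and $1/r-ar$ has nonzero derivative. Their semidefinite sets are uniformly bounded. Lemma~\ref{lem:path} finishes the proof.
\end{proof}

\section{Examples of existence}\label{sec:examples}

\subsection{Convex bodies with a curvature obstruction}

We use the following theorem of Blekherman, Smith and Velasco \cite[Theorem~1.1]{BSV}. Let $Y\subset\PP^N$ be an irreducible nondegenerate real variety with Zariski dense real points. Then every quadratic form that is nonnegative on $Y(\R)$ is a sum of squares of linear forms on $Y$ if and only if $\deg Y=1+\operatorname{codim}Y$.

\begin{proof}[Proof of Corollary \ref{cor:six}]
Let $Z\colon\R^d\to\Sym_k$ be linear and onto. Let $Y$ be the Segre image of
\[
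 \{Z(w)v=0\}\subset\PP^{d-1}\times\PP^{k-1}.
\]
It is a projective bundle over $\PP^{k-1}$ of dimension $d-2$, and a complete intersection of $k$ divisors of type $(1,1)$. By Lemma~\ref{lem:ideal}, it spans a projective space of dimension $kd-k-1$. In this span,
\[
 \deg Y=\binom{d+k-2}{k-1},\qquad\operatorname{codim}Y=(k-1)(d-1).
\]
So $Y$ has minimal degree for $k=2$, but not for $k=3$.

Let $X$ be convex and $F$ a chart at $p$, with $Z=dF_p$. For $k=1$, the curvature form is a semidefinite quadratic form, hence a sum of squares. For $k=2$, it suffices to show that $\II_p\ge0$. Suppose that $\II_p(w,v)<0$. By density, and after changing the sign of $w$, we may assume that $Z(w)$ is positive semidefinite of rank $1$. In a basis whose second vector is $v$,
\[
 F(p+tw)=\begin{bmatrix}at+O(t^2)&O(t^2)\\O(t^2)&bt^2+O(t^3)\end{bmatrix},\qquad a,b>0 .
\]
Thus $p+tw$ is an interior point for small $t>0$. By convexity, $w$ lies in the interior of the tangent cone, so $Z(w)\succ0$. This is a contradiction. Since points of corank $3$ require $d\ge6$, the statements about $\R^4$ and $\R^5$ follow.

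Now let $d\ge6$ and $k=3$. There is a biquadratic form $q$ that is nonnegative on $Y(\R)$ and is not a sum of squares there. The latter condition is open. Add first a small multiple of $|w|^2|v|^2$ and then a large multiple of $|Z(w)v|^2$. After this, $q(w,v)>0$ for all nonzero $w$ and $v$. Write $q=v^TQ(w)v$, and put
\[
 F\coloneqq Z-Q+P,\qquad X\coloneqq\{F\succeq0\},
\]
where $P\in\Sym_3$ is small. Every function $v^TFv$ is concave, so $X$ is convex. It is compact, since $Q(x)\succeq c|x|^2I$. By Sard's theorem, $F$ is transversal for almost all $P$. There is a point $p$ near the origin with $F(p)=0$. After a linear change of $w$ close to the identity, we have $dF_p=Z$, and $\II_p$ is close to $2q$. Hence $\II_p$ is not a sum of squares, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Spectrahedra with a prescribed singular locus}

\begin{proof}[Proof of Corollary \ref{cor:links}]
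For $d\le5$, all coranks are at most $2$. Radial projection from an interior point maps the singular locus of a transversal spectrahedron onto a closed submanifold $W\subset S^{d-1}$ of codimension $2$. Its isotopy class is a deformation invariant.

Conversely, let $W$ be given, of even cardinality if $d=3$. Choose a function $\varrho$ on $S^{d-1}$ that equals $\dist(\cdot,W)$ near $W$ and is smooth elsewhere. Put
\[
 X_W\coloneqq\{0\}\cup\{e^s\theta\mid s\le-\varrho(\theta)\}.
\]
In normal coordinates $y_1,y_2$ along $W$, this set is defined by
\[
 \begin{bmatrix}-s+y_1&y_2\\y_2&-s-y_1\end{bmatrix}\succeq0 .
\]
So $X_W$ is a star-shaped set with semidefinite corners and singular locus $W$. By Theorem~\ref{thm:classification}, it is diffeomorphic to a transversal spectrahedron. The diffeomorphism constructed in the proof preserves the isotopy class of the radial projection of the singular locus.

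It remains to show that the spectrahedron of a transversal pencil $I+L$ is diffeomorphic to $X_W$ whenever its singular locus is isotopic to $W$. In the coordinate $s\coloneqq-1/r$, the spectrahedron is $\{s\le\lmin L(\theta)\}$. Near the singular locus, $\lmin L=m-\sqrt q$, where $m$ is the mean of the two least eigenvalues and $q$ is the square of half their difference. Both $m$ and $q$ are smooth. By transversality, $q$ has a nondegenerate minimum along the singular locus.

By isotopy extension, the Morse--Bott lemma and the uniqueness of tubular neighborhoods, a diffeomorphism of $S^{d-1}$ isotopic to the identity moves the singular locus to $W$ and turns $\sqrt q$ into $\varrho$ near $W$. Then $\lmin L+\varrho$ is smooth on the whole sphere. Shifting the radial coordinate by this function gives the required diffeomorphism.
\end{proof}

\subsection{Many spectrahedra of a given degree}

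A \emph{chain of length $m$} is a sequence of real polynomials $f_0=1,f_1,\dots,f_m$ such that $f_j=\sum_{i<j}\ell_{ji}f_i$ with affine functions $\ell_{ji}$. The \emph{length} of a polynomial is the least length of a chain in whose linear span it lies. The length of a sum or a product is at most $1$ more than the sum of the lengths. A polynomial in two variables of degree less than $m$ in each has length at most $2m$: list the powers of the first variable, and apply Horner's scheme in the second.

\begin{lemma}\label{lem:chain}
Let $p$ and $q$ lie in the span of a chain of length $m$, and let $0$ be a regular value of $(p,q)\colon S^{d-1}\to\R^2$. Then there is a transversal spectrahedron of degree $2(m+d+1)$, with all coranks at most $2$, whose singular locus is isotopic to $\{p=q=0\}\subset S^{d-1}$.
\end{lemma}

\begin{proof}
We work on the ball $|x|\le2$. Let $B$ be the pencil of quadratic forms
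\[
 \sum_{j=0}^mv_j^2+|v'|^2+2v_0\langle x,v'\rangle-2\sum_{i<j}\varepsilon^{j-i}\ell_{ji}(x)\,v_iv_j,
 \qquad v'\in\R^d .
\]
For small $\varepsilon$, it is positive definite on $\{v_0=0\}$. Its minimum on $\{v_0=1\}$ is $1-|x|^2+O(\varepsilon^2)$. The minimum is attained at $v'=-x$ and $v_j=\varepsilon^j\varphi_j$, where $\varphi_0=1$ and
\[
 \varphi_j=\sum_{i<j}\ell_{ji}\varphi_i+\sum_{i>j}\varepsilon^{2(i-j)}\ell_{ij}\varphi_i .
\]
Hence $\varphi_j$ tends to $f_j$ in $C^1$ as $\varepsilon$ tends to $0$.

Write $p=\sum p_jf_j$, and let $P$ be the constant quadratic form $\sum p_j\varepsilon^{-j}v_0v_j$. Define $Q$ from $q$ in the same way. Put
\[
 A\coloneqq B\otimes I_2+\delta\,(P\otimes\sigma_1+Q\otimes\sigma_2),\qquad
 \sigma_1\coloneqq\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
 \sigma_2\coloneqq\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Choose $\varepsilon$ small, and then $\delta$ much smaller. The Schur complement of $A$ in the $(2\times2)$-block of $v_0$ is
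\[
 \tilde uI_2+\delta(\tilde p\sigma_1+\tilde q\sigma_2),
\]
where $(\tilde u,\tilde p,\tilde q)$ is close to $(1-|x|^2,p,q)$ in $C^1$. So the spectrahedron of $A$ is close to the unit ball, and its singular locus is $\{\tilde u=\tilde p=\tilde q=0\}$. At points of corank $1$, the pencil is transversal because $d\tilde u\neq0$ and $\delta$ is small. At points of corank $2$, it is transversal because $(\tilde u,\tilde p,\tilde q)$ is a submersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We start with the upper bound. Pencils $I+L$ of degree $n$ depend on $N=d\binom{n+1}2$ parameters. Semidefiniteness at $x$ is a sign condition on the coefficients of the characteristic polynomial. Surjectivity of \eqref{eq:onto} is the nonvanishing of one Gram determinant. So transversality and compactness are expressed by quantifying over the $d$ variables $x$, using $n^{O(1)}$ polynomials of degree $n^{O(1)}$.

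Apply the projection step of cylindrical decomposition $d$ times \cite[Chapters~5 and~11]{BPR}. This gives $n^{O(1)}$ polynomials of degree $n^{O(1)}$ in the parameters, such that both properties are constant on every connected component of every sign condition. There are at most $n^{O(N)}$ such components \cite[Chapter~7]{BPR}, and each is path-connected. This proves the upper bound.

For the lower bound, let $m$ be large and $l\coloneqq\lfloor\sqrt m\rfloor$. Let $a(t)$ be a multiple of $\prod_{i=1}^m(t-i)$ with $|a|<1$ on $[1,m]$. Then $\{|a|\le1\}$ is an interval, and $a'\neq0$ at its ends. Let $b\coloneqq5T_l$, where $T_l$ is the Chebyshev polynomial. It has $l$ monotone branches between the values $-5$ and $5$. Let $z_k$ be the solution of $b=1$ on the $k$-th branch. Let $\tau(y_1,y_2)$ have degree less than $m$ in each variable. Its values $\tau(i,j)$ for $1\le i,j\le m$ can be prescribed freely, and we take them different from all $z_k$. Define complex-valued polynomials on $\R^3$ by
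\begin{align*}
 f_K&\coloneqq a(y_1)+\sqrt{-1}\,\big(b(y_3)^2+a(y_2)^2-1\big),\\
 f_L&\coloneqq a(y_2)+\sqrt{-1}\,\Big(\big(b(y_3)-2-\varepsilon(y_3-\tau)\big)^2+a(y_1)^2-1\Big).
\end{align*}
The zero set of $f_K$ is regular. It consists of simple closed curves $K_{ik}$, one in each plane $y_1=i$ for each branch $k$. For $\varepsilon=0$, the zero set of $f_L$ consists likewise of curves $L_{jk}$ in the planes $y_2=j$. Fix a ball $\Omega$ centered at the origin that contains all these curves, and take $\varepsilon>0$ small. Then the zeros of $f_L$ in $\overline\Omega$ are small perturbations of the $L_{jk}$, which we denote by the same symbols.

The curve $K_{ik}$ bounds a plane disc. The curve $L_{jk'}$ crosses the plane $y_1=i$ in two points, where $y_2=j$ and
\[
 b(y_3)=2\pm1+\varepsilon\big(y_3-\tau(i,j)\big).
\]
Neither point lies on $K_{ik}$. Exactly one lies in the disc if $k=k'$ and $z_k<\tau(i,j)$, and otherwise none does. So $K_{ik}$ and $L_{jk}$ have linking number $\pm1$ if $z_k<\tau(i,j)$. Every other pair of components is a trivial link.

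Let $\Gamma_\tau$ be the graph on the $2ml$ components whose edges are the linked pairs. As $\tau$ varies, we get $(l+1)^{m^2}$ different labeled graphs. For large $m$, they fall into at least
\[
 \frac{(l+1)^{m^2}}{(2ml)!}\ge m^{m^2/3}
\]
isomorphism classes.

Rescale $\Omega$ to the unit ball, and regard $f\coloneqq f_Kf_L$ as a function on $S^{d-1}\subset\R^3\times\R^{d-3}$. It has $0$ as a regular value, and its zero set $W_\tau$ is the product of the link with $S^{d-4}$. The real and imaginary parts of $f$ lie in the span of a chain of length $O(m)$. By Lemma~\ref{lem:chain}, $W_\tau$ is isotopic to the singular locus of a transversal spectrahedron of degree $O(m)$.

We claim that the isotopy class of $W_\tau$ determines $\Gamma_\tau$ up to isomorphism. For $d=4$, the set $W_\tau$ consists of two separated copies of the link, and linking numbers give two copies of $\Gamma_\tau$. For $d\ge5$, the components of $W_\tau$ correspond to those of the link. By van Kampen's theorem, the complement of two of them in $S^{d-1}$ has the same fundamental group as the complement of the two corresponding curves in $\Omega$. For a trivial link, this group is free. For linking number $\pm1$ it is not, since the complement of the curves then has a nonzero cup product of two classes of degree $1$. This proves the claim.

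Given $n$, choose $m$ to be a small constant multiple of $n$, and raise the degree to $n$ by adding an identity block. We obtain $N_d(n)\ge m^{m^2/3}\ge n^{cn^2}$.
\end{proof}

\end{document}
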